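\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\et}{\text{\rm \'et}}
\DeclareMathOperator{\rH}{H}
\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A converse to Artin's vanishing theorems]{A converse to Artin's vanishing theorems in positive characteristic}
\author{Claude}
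\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F20, 14G17}
\keywords{affine varieties, cohomological dimension, Artin--Schreier theory}
\maketitle

\begin{quotation}
\noindent\small{\bf Abstract} --- Over an uncountable algebraically closed field of characteristic $p>0$, Artin's two vanishing theorems in \'etale cohomology characterise the affine varieties. The theorem with coefficients prime to $p$ does not do so on its own, not even over $\overline{\bF}_p$.
\end{quotation}

\section{Introduction}

Affine varieties are the ones without higher coherent cohomology: Serre's vanishing theorem has a converse. In \'etale cohomology the corresponding vanishing theorem is due to Artin \cite[XIV, \S3]{sga4}. If $U$ is affine over an algebraically closed field $k$ and the prime $\ell$ is invertible in $k$, then
\begin{equation}\label{eq:Al}\tag{$\mathrm A_\ell$}
\rH^i_\et(U,\cG)=0 \quad\text{for all constructible $\bF_\ell$-sheaves $\cG$ and all } i>\dim\supp(\cG).
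\end{equation}
Over $\bC$ there can be no converse, because \eqref{eq:Al} holds whenever $U(\bC)$ is Stein, and Serre found a Stein surface that is not affine \cite[VI, \S3]{hartshorne}.

In characteristic $p>0$ affine varieties satisfy a second vanishing theorem \cite[X, \S5]{sga4}:
\begin{equation}\label{eq:Ap}\tag{$\mathrm A_p$}
\rH^i_\et(U,\cG)=0 \quad\text{for all constructible $\bF_p$-sheaves $\cG$ and all } i>1.
\end{equation}
So one may ask whether affineness is detected by \'etale cohomology in this case.

\begin{thm}\label{thm:main}
Let $k$ be an uncountable algebraically closed field of characteristic $p>0$, and let $\ell\neq p$ be a prime. A variety $U/k$ is affine if and only if it satisfies \eqref{eq:Al} and \eqref{eq:Ap}.
\end{thm}

No smoothness, normality or quasi-projectivity is assumed. The proof uses \eqref{eq:Al} only to exclude complete curves $C\subseteq U$, for which $\rH^2_\et(C,\bF_\ell)\ne0$. A proper morphism that contracts no curve is finite, so Theorem~\ref{thm:main} follows from the classification of the varieties of $p$-cohomological dimension at most one.

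\begin{thm}\label{thm:precise}
Let $k$ be an algebraically closed field of characteristic $p>0$. Let $U/k$ be a variety that descends to an algebraically closed subfield $k_0\subsetneq k$, or that has $\dim(U)\le2$. Then the following are equivalent.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{it:a} $U$ satisfies \eqref{eq:Ap}.
\item\label{it:b} The restriction $\rH^1_\et(U,\bF_p)\to\rH^1_\et(Z,\bF_p)$ is surjective for every closed $Z\subseteq U$.
\item\label{it:c} $U$ is proper over an affine variety and contains only finitely many complete curves.
\end{enumerate}
\end{thm}

The descent hypothesis is automatic if $k$ has infinite transcendence degree over $\bF_p$. For any $k$ it holds after base change to $\overline{k(t)}$, so we obtain a criterion for affineness over every algebraically closed field of characteristic $p$. Theorem~\ref{thm:precise} is proved under the descent hypothesis in \S\ref{sec:functions}, and in dimension at most $2$ in \S\ref{sec:surfaces}.

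The obstacle in the proof is that a class in $\rH^1_\et(U,\bF_p)$ need not come from a regular function on $U$: it can also come from a Frobenius invariant class in $\rH^1(U,\cO_U)$, and this is one of the groups we are trying to control. In \S\ref{sec:functions} we separate the two sources by testing \ref{it:b} on a class with a transcendental coefficient. For surfaces we test \ref{it:b} on curves with many branches at infinity, which forces a Swan conductor to be positive along the boundary.

The projective line shows that \eqref{eq:Ap} alone does not imply affineness. In \S\ref{sec:examples} we show that \eqref{eq:Al} alone does not either, in spite of all the wildly ramified sheaves to which it applies.

\begin{thm}\label{thm:examples}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $n\ge2$. There is a normal quasi-projective variety $U/k$ of dimension $n$ that satisfies \eqref{eq:Al} for all $\ell\ne p$ and has $\rH^{\lfloor n/2\rfloor}(U,\cF)\ne0$ for some coherent sheaf $\cF$. If $k$ is uncountable, then $U$ can be chosen smooth.
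\end{thm}

\begin{rmk}
We compare these results with earlier work.
\begin{enumerate}[label=(\arabic*)]
\item Lyubeznik \cite{lyubeznik} asked whether the \'etale cohomological dimension, with coefficients prime to the characteristic, is at least the sum of the dimension and the coherent cohomological dimension. Varbaro \cite{varbaro} proved this for complements of smooth subvarieties of $\bP^n$ in characteristic $0$. The inequality would make \eqref{eq:Al} a criterion for affineness. By Theorem~\ref{thm:examples} it can fail by $\lfloor n/2\rfloor$ over every algebraically closed field of characteristic $p$.
\item For open subsets of $\bP^n$, Hartshorne and Speiser \cite{hartshornespeiser} express the coherent cohomological dimension through the action of Frobenius on the local and global cohomology of the complement. Theorem~\ref{thm:precise} concerns only the lowest degree, but applies to arbitrary varieties.
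\item Goodman and Hartshorne \cite{goodmanhartshorne} characterise proper modifications of affine varieties by the finite dimensionality of coherent $\rH^1$. Theorem~\ref{thm:precise} is an \'etale counterpart, and the geometric step, Proposition~\ref{prop:proper}, is a variant of their theorem.
\item Achinger \cite{achinger} showed that affine varieties in characteristic $p$ are \'etale $K(\pi,1)$ spaces. Holschbach, Schmidt and Stix \cite{hss} compare $\rH^1_\et(U,\bF_p)$ with the positivity of boundary divisors: in their argument a big divisor on the boundary yields Artin--Schreier classes. In \S\ref{sec:surfaces} we go in the opposite direction.
\end{enumerate}
\end{rmk}

\subsection*{Notation}
The field $k$ is always algebraically closed of characteristic $p>0$. Varieties are separated and of finite type over $k$, and may be reducible or non-reduced. Curves and surfaces are integral, and curves in a variety are closed. We write $F$ for the $p$-th power map and $\wp=F-1$. An additive polynomial is one of the form $\sum a_iT^{p^i}$.

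\section{Regular functions}\label{sec:functions}

\subsection{Classes with a transcendental coefficient}

We say that a variety $U$ has the \emph{extension property} if for every closed subscheme $Z\subseteq U$ and every $z\in\cO(Z)$ there is a non-zero additive polynomial $P$ over the ground field such that $P(z)$ is the restriction of a regular function on $U$. Both this property and condition \ref{it:b} of Theorem~\ref{thm:precise} pass to closed subschemes.

\begin{prop}\label{prop:extension}
Let $k_0\subsetneq k$ be an algebraically closed subfield, and let $U_0/k_0$ be a variety. If $U=U_0\otimes_{k_0}k$ satisfies \ref{it:b}, then $U_0$ has the extension property.
\end{prop}

\begin{proof}
Let $Z_0\subseteq U_0$ be a closed subscheme with ideal $\cI_0$, and let $z\in\cO(Z_0)$. Denote by $Z$ and $\cI$ the base changes to $k$, and by $j$ the inclusion of $U\setminus Z$. Put $M=\rH^1(U_0,\cI_0)$, and let $m\in M$ be the image of $z$ under the connecting map. This map commutes with $F$, and its kernel consists of the functions that extend to $U_0$. So we have to show that $m,Fm,F^2m,\ldots$ are linearly dependent over $k_0$.

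The Artin--Schreier sequences of $U$ and $Z$ give an exact sequence of \'etale sheaves
\[
0\to j_!\bF_p\to\cI\xrightarrow{\ \wp\ }\cI\to0 .
\]
Hence the cokernel of $\wp$ on $\rH^1(U,\cI)=M\otimes_{k_0}k$ embeds into $\rH^2_\et(U,j_!\bF_p)$. Choose $t\in k\setminus k_0$. The Artin--Schreier class of $tz$ in $\rH^1_\et(Z,\bF_p)$ has as its image in $\rH^2_\et(U,j_!\bF_p)$ the class of $m\otimes t$, up to sign. By \ref{it:b} this image vanishes. Thus $Fx-x=m\otimes t$ for some $x\in M\otimes k$, and therefore
\begin{equation}\label{eq:telescope}
F^nx-x=\sum_{i=0}^{n-1}F^im\otimes t^{p^i}\qquad\text{for all } n\ge1 .
\end{equation}
Let $V\subseteq M$ be a finite dimensional subspace with $x\in V\otimes k$. The left hand side of \eqref{eq:telescope} lies in $(V+F^nV)\otimes k$. Since $t$ is transcendental, the $t^{p^i}$ are linearly independent over $k_0$. It follows that $m,Fm,\ldots,F^{n-1}m$ all lie in $V+F^nV$. This space has dimension at most $2\dim V$, and it remains to take $n>2\dim V$.
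\end{proof}

\subsection{Proper maps to affine varieties}

We use the standard consequence of Chow's lemma and Bertini's theorem that finitely many closed points of an integral variety of positive dimension lie on a common curve.

\begin{lem}\label{lem:complete}
If $U$ satisfies \ref{it:b}, then $U$ contains no complete variety of dimension $\ge2$.
\end{lem}

\begin{proof}
Otherwise we may assume that $U$ itself is integral and complete, of dimension $\ge 2$. Then $\rH^1_\et(U,\bF_p)$ is finite. For any $N$ there are two distinct curves $C_1,C_2\subset U$ with at least $N$ common points. By Mayer--Vietoris, $\rH^1_\et(C_1\cup C_2,\bF_p)$ has dimension at least $N-1$. For large $N$ this contradicts \ref{it:b}.
\end{proof}

\begin{prop}\label{prop:proper}
Let $U$ be a variety with the extension property that contains no complete variety of dimension $\ge2$. Then $U$ satisfies \ref{it:c}.
\end{prop}

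\begin{proof}
By noetherian induction we may assume that every closed subscheme $Z\subsetneq U$ satisfies \ref{it:c}.

\smallskip

\textit{Step 1:} For such a $Z$ there is a morphism $U\to\bA^N$ whose restriction to $Z$ is proper. Indeed, let $(z_1,\ldots,z_N)\colon Z\to\bA^N$ be proper. Non-zero additive polynomials $P_i$ define finite maps $\bA^1\to\bA^1$, so $(P_1(z_1),\ldots,P_N(z_N))$ is proper as well. For suitable $P_i$ it extends to $U$.

If $U$ is not integral, we apply this to its reduced irreducible components and take the product of the resulting maps. This proves \ref{it:c}. A curve is affine or complete, so we may assume that $U$ is integral of dimension $\ge2$. In particular $U$ is not complete.

\smallskip

\textit{Step 2:} There is a non-zero $g\in\cO(U)$ such that $U_g=\{g\neq0\}$ is affine. To see this, choose a dense affine open $W\subseteq U$. In a compactification of $U$ join a point of $W$ to a point outside $U$ by a curve. Its intersection $C$ with $U$ is an affine curve that meets $W$. Give $Z=(U\setminus W)\cup C$ the reduced structure. The ideal of $U\setminus W$ in $\cO_Z$ is a non-zero ideal sheaf on $C$. So there is a $z\in\cO(Z)$ that vanishes on $U\setminus W$ and is not constant on $C$. The same holds for $P(z)$ if $P\ne0$ is additive. Let $g\in\cO(U)$ extend such a $P(z)$. Then $g\ne0$, and $U_g=W_g$ is affine.

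From now on let $Z$ be the zero scheme of $g$. On a complete curve $g$ is constant, and the constant is $0$ because $U_g$ is affine. So all complete curves lie in $Z$, and there are only finitely many of them.

\smallskip

\textit{Step 3:} Let $A\subseteq\cO(U)$ be a finitely generated subalgebra that contains $g$, that contains the coordinates of a map as in Step~1 for $Z$, and that satisfies $A[1/g]=\cO(U_g)$. The integral closure of $A$ in $\cO(U)$ lies in the normalisation of $A$ and is thus finite over $A$. We replace $A$ by it. The map
\[
h\colon U\to Y=\Spec(A)
\]
is an isomorphism over $Y_g$, and $h|_Z$ is proper.

By Nagata's theorem $U$ is a dense open of an integral scheme $\bar U$ that is proper over $Y$. The ring $\cO(\bar U)\subseteq\cO(U)$ is finite over $A$, hence equals $A$. By Zariski's connectedness theorem the fibres of $\bar U\to Y$ are connected, and they are non-empty.

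Let $B\subseteq Y$ be the image of $\bar U\setminus U$, a closed subset. It does not meet $Y_g$, since $h$ is proper over $Y_g$. For $y\notin Y_g$ the fibre $U_y=Z_y$ is proper. It is therefore open and closed in $\bar U_y$, so it is either empty or all of $\bar U_y$. Consequently
\[
Y\setminus Y_g=h(Z)\sqcup B ,
\]
and $U$ is the preimage of $Y\setminus B$ in $\bar U$. Thus $U$ is proper over $Y\setminus B$.

Finally, the open sets $Y\setminus B$ and $Y\setminus h(Z)$ cover $Y$. Over the first one the inclusion $Y\setminus B\to Y$ is an isomorphism, and over the second one it is given by inverting $g$. So this inclusion is an affine morphism, and $Y\setminus B$ is affine.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:precise} under the descent hypothesis}\label{sec:proof}

The implications \ref{it:c}$\Rightarrow$\ref{it:a}$\Rightarrow$\ref{it:b} hold for every variety. Indeed, let $h\colon U\to Y$ be proper with $Y$ affine, and suppose that $U$ has finitely many complete curves. Then the fibres of $h$ have dimension at most $1$, and all but finitely many are finite. Affine varieties and complete varieties of dimension $\le1$ satisfy \eqref{eq:Ap}, see \cite[X, \S5]{sga4}. By proper base change, $\R^1h_\ast\cG$ has finite support and $\R^ih_\ast\cG=0$ for $i\ge2$. The Leray spectral sequence gives \ref{it:a}. Next, the cokernel of the map in \ref{it:b} embeds into $\rH^2_\et(U,j_!\bF_p)$, so \ref{it:a} implies \ref{it:b}.

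Now assume \ref{it:b} for $U=U_0\otimes_{k_0}k$. By Proposition~\ref{prop:extension} and Lemma~\ref{lem:complete} we can apply Proposition~\ref{prop:proper} to $U_0$. So $U_0$ has a proper map to an affine variety that contracts only finitely many curves. The same then holds for $U$. \qed

\section{Coefficients prime to \texorpdfstring{$p$}{p}}\label{sec:examples}

\subsection{Connectedness at infinity}

A non-empty closed subset $D$ of a complete surface $X$ is \emph{universally connected} if its preimage under every finite map $X'\to X$ from a surface is connected.

\begin{prop}\label{prop:connected}
Let $X$ be a complete surface and let $D\subsetneq X$ be universally connected. If $U=X\setminus D$ contains no complete curve, then $U_K$ satisfies \eqref{eq:Al} for all $\ell\ne p$ and all algebraically closed fields $K\supseteq k$.
\end{prop}

\begin{proof}
A complete curve in $U_K$, or a finite cover of $X_K$ that disconnects $D_K$, can be spread out and specialised to $k$. So the hypotheses persist over $K$, and we may assume $K=k$.

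Every closed subset $Z\subsetneq U$ is affine of dimension $\le1$. So \eqref{eq:Al} holds for sheaves supported on $Z$, and it remains to prove $\rH^i_\et(U,\cG)=0$ for $i\ge3$. This is true for $i>4$, and we use descending induction on $i$.

Choose a dense smooth open $j\colon V\to U$ and a connected finite \'etale cover of $V$ on which $\cG$ becomes constant. Let $X'$ be the normalisation of $X$ in this cover. Let $D'\subset X'$ be the preimage of $D$, and let $f\colon U'=X'\setminus D'\to U$ be the induced map. The trace gives a map $(j_!j^\ast f_\ast\bF_\ell)^{\oplus r}\to\cG$ that is surjective on $V$. It is surjective on $\rH^i$, because its kernel has no $\rH^{i+1}$ by induction and its cokernel has no $\rH^i$. Moreover
\[
\rH^i_\et(U,j_!j^\ast f_\ast\bF_\ell)=\rH^i_\et(U',\bF_\ell)\qquad\text{for } i\ge3 .
\]
It therefore suffices to show that this group vanishes for $i=3,4$.

Let $\Sigma$ be the finite singular set of $U'$, and let $u\colon U'\setminus\Sigma\to U'$ be the inclusion. We ignore Tate twists. By Verdier duality, $\rH^i_\et(U',\bF_\ell)=\rH^i_\et(U',u_!\bF_\ell)$ is dual to
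\[
\rH^{4-i}_c(U',\R u_\ast\bF_\ell)=\rH^{4-i}_\et(X'\setminus\Sigma,\,D';\,\bF_\ell).
\]
For $i=4$ this relative cohomology group vanishes since $D'\ne\emptyset$. For $i=3$ it is the kernel of $\rH^1_\et(X'\setminus\Sigma,\bF_\ell)\to\rH^1_\et(D',\bF_\ell)$, since $D'$ is connected. A non-zero element of the kernel is a connected \'etale cover of $X'\setminus\Sigma$ of degree $\ell$ that splits over $D'$. The normalisation of $X$ in that cover would disconnect $D$.
\end{proof}

The use of the Albanese map in the next proof follows Totaro's study of disjoint divisors \cite{totaro:topology}.

\begin{lem}\label{lem:square0}
Let $X$ be a normal projective surface, and let $D$ be a smooth curve in its smooth locus. Suppose that $D^2=0$ and that $U=X\setminus D$ contains no complete curve. Then $\cO(U)=k$. Furthermore, $D$ is universally connected in each of the following cases:
\begin{enumerate}[label=\rm(\roman*)]
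\item\label{it:fpbar} $k=\overline{\bF}_p$.
\item\label{it:retract} There is a retraction $X\to D$, and $M=\cO(D)|_D$ has infinite order.
\end{enumerate}
\end{lem}

\begin{proof}
The zero divisor of a non-constant function in $\cO(U)$ is linearly equivalent to a multiple of $D$ and does not contain $D$. So it would be a union of complete curves in $U$.

Suppose that a finite cover disconnects $D$, and let $f\colon\tilde X\to X$ be a resolution of this cover. Then $f^\ast D=D_1+D_2$ with disjoint non-zero effective divisors, and $D_i^2=f^\ast D\cdot D_i=0$. By the Hodge index theorem there are integers $a,b>0$ with
\[
L=\cO(aD_1-bD_2)\in\Pic^0(\tilde X).
\]
No non-constant map from $\tilde X$ to a curve can contract all components of $f^\ast D$, because its general fibre would give a complete curve in $U$.

In case \ref{it:fpbar} the bundle $L$ has finite order. A trivialisation of a power of $L$ is a map $\tilde X\to\bP^1$ of the kind just excluded.

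In case \ref{it:retract} let $\Gamma$ run through the normalised components of $D_1$. We claim that $\Pic^0(\tilde X)\to\prod\Pic^0(\Gamma)$ has finite kernel. If not, the Jacobians of the $\Gamma$ do not generate the Albanese variety of $\tilde X$. Then there is a non-constant map $\alpha$ from $\tilde X$ to an abelian variety that contracts every $\Gamma$. For $H$ ample, $\alpha^\ast H$ is nef and $\alpha^\ast H\cdot D_1=0$. By the Hodge index theorem $\alpha^\ast H$ is numerically proportional to $D_1$, hence to $f^\ast D$. So the image of $\alpha$ is a curve and $\alpha$ contracts $f^\ast D$, which is impossible.

Let $\rho\colon\tilde X\to D$ be induced by the retraction. On each $\Gamma$ the bundles $L$ and $\rho^\ast M^{a}$ agree. By the claim they agree on $\tilde X$ up to torsion. On the components of $D_2$, however, $L$ agrees with $\rho^\ast M^{-b}$. One of these components dominates $D$, because the curves contracted by $f$ have a negative definite intersection matrix and $D_2^2=0$. Taking norms shows that $M^{a+b}$ has finite order, a contradiction.
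\end{proof}

\subsection{Two examples}

\begin{ex}\label{ex:smooth}
Let $k$ be uncountable and let $C$ be a smooth projective curve of genus at least $2$. By Raynaud's theorem \cite[\S4]{raynaud}, the Frobenius map $\rH^1(C,N)\to\rH^1(C,N^{p})$ is injective for all $N$ in a dense open subset of $\Pic^0(C)$. Choose $N$ of infinite order such that all $N^{p^e}$, $e\ge0$, lie in this subset. Choose $0\ne\xi\in\rH^1(C,N)$, and let $U\to C$ be the $N$-torsor of class $\xi$. It is the complement in a ruled surface of a section $D$ with normal bundle $N^{-1}$.

Suppose that $U$ contains a complete curve. Then the torsor has a section over a smooth projective curve $C'$ that is finite over $C$, and we may take $k(C')/k(C)$ normal. The section is unique, since the pull back of $N$ is non-trivial of degree $0$. So it descends to the quotient of $C'$ by $\operatorname{Aut}(C'/C)$, which is purely inseparable over $C$. Thus a power of Frobenius kills $\xi$, contrary to the choice of $N$. Hence Lemma~\ref{lem:square0}\ref{it:retract} applies to the smooth surface $U$.
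\end{ex}

\begin{ex}\label{ex:fpbar}
Let $k=\overline{\bF}_p$. Totaro \cite{totaro:moving} constructed a smooth projective surface $X/k$ and a smooth curve $D\subset X$ with $D^2=0$ such that no multiple of $D$ moves.

Let $E\ne0$ be an integral combination of curves disjoint from $D$. We claim that $E^2<0$. Otherwise $E$ is numerically equivalent to a rational multiple $cD$, by the Hodge index theorem. Over $\overline{\bF}_p$ a multiple of $E-cD$ is then the divisor of a non-constant rational function. This function is a morphism to $\bP^1$ near $D$, and it is constant on $D$. Resolve its indeterminacy and take the Stein factorisation. Since $D^2=0$, a multiple of $D$ is a whole fibre and therefore moves. This proves the claim.

So only finitely many curves are disjoint from $D$, and their intersection matrix is negative definite. By Artin \cite[Theorem~2.9]{artin}, such a configuration on a surface over $\overline{\bF}_p$ can be contracted to points of a normal projective surface $X_0$. Lemma~\ref{lem:square0}\ref{it:fpbar} applies to $U=X_0\setminus D$.
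\end{ex}

\subsection{Proof of Theorem~\ref{thm:examples}}

Let $U$ be the surface of Example~\ref{ex:smooth} if $k$ is uncountable, and the base change to $k$ of the surface of Example~\ref{ex:fpbar} otherwise. By Proposition~\ref{prop:connected}, $U$ satisfies \eqref{eq:Al} over every algebraically closed extension of $k$. As $\cO(U)=k$, it is not affine, so some coherent sheaf on $U$ has non-zero $\rH^1$. Write $n=2m+\varepsilon$ with $\varepsilon\in\{0,1\}$. By the K\"unneth formula $U^m\times\bA^\varepsilon$ has a coherent sheaf with non-zero $\rH^m$. It remains to show that $U\times S$ satisfies \eqref{eq:Al} whenever $S$ does.

Let $\cG$ be a constructible $\bF_\ell$-sheaf on $U\times S$ with support of dimension $d$, and let $q$ be the projection to $S$. The sheaves $\R^jq_\ast\cG$ are constructible \cite[Finitude]{sga45}. By the Leray spectral sequence it suffices to prove
\begin{equation}\label{eq:support}
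\dim\supp(\R^jq_\ast\cG)\le d-j .
\end{equation}
For an affine morphism in place of $q$, this inequality is Artin's theorem \cite[XIV, 3.1]{sga4}.

Let $s\in S$ be a point whose closure has dimension $r$. Choose a map from a neighbourhood of $s$ to $\bA^r$ that sends $s$ to the generic point, and let $K$ be an algebraic closure of $k(\bA^r)$. Up to a universal homeomorphism, the strict henselisation of $S$ at $s$ is a limit of affine $K$-varieties $S'$ that are \'etale over the geometric generic fibre. The pull back of $\cG$ to $U_K\times_KS'$ has support of dimension at most $d-r$. Artin's theorem for the affine map $U_K\times_KS'\to U_K$, together with \eqref{eq:Al} for $U_K$, shows that its cohomology vanishes in degrees $j>d-r$. Hence the stalk of $\R^jq_\ast\cG$ at $s$ vanishes for $j>d-r$, which is \eqref{eq:support}. \qed

\section{Surfaces over arbitrary fields}\label{sec:surfaces}

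We now finish the proof of Theorem~\ref{thm:precise} by showing that \ref{it:b} implies \ref{it:c} when $\dim(U)\le2$. Over $\overline{\bF}_p$ there is no transcendental coefficient at our disposal, and Proposition~\ref{prop:extension} has to be replaced by the following.

\begin{prop}\label{prop:surfaces}
Let $U$ be a variety of dimension at most $2$ that satisfies \ref{it:b}. Then $\rH^i(U,\cF)$ is finite dimensional for all coherent sheaves $\cF$ and all $i\ge1$.
\end{prop}

This suffices. For $z\in\cO(Z)$, the images of $z,z^p,z^{p^2},\ldots$ in the finite dimensional space $\rH^1(U,\cI_Z)$ are linearly dependent. So $U$ has the extension property, and Lemma~\ref{lem:complete} and Proposition~\ref{prop:proper} give \ref{it:c}.

Steps 2 and 3 below construct by hand Kato's refined Swan conductor \cite{kato} for a character of order $p$.

\begin{proof}
The assertion is clear in dimension $\le1$. By d\'evissage we may assume that $U$ is a surface, and by Lemma~\ref{lem:complete} it is not complete. Let $\nu\colon U'\to U$ be the normalisation. The map $\mathcal{H}om(\nu_\ast\cO_{U'},\cF)\to\cF$ is generically an isomorphism, and its source is the direct image of a coherent sheaf on $U'$. So it suffices to prove the finiteness assertion for $U'$.

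By Nagata's theorem and resolution of surface singularities we can write $U'=X\setminus D$, where $X$ is a complete normal surface that is smooth along $D$, and $D=\sum D_i\ne 0$ is a strict normal crossing divisor.

\smallskip

\textit{Step 1: choice of a class.} For each $i$ choose a non-empty finite set $S_i\subset D_i$ of smooth points of $D$, with $\#S_i$ larger than the degree of every invertible subsheaf of $\Omega^1_X(\log D)|_{D_i}$. At each $x\in S_i$ choose local parameters $\pi,a$ such that $D=\{\pi=0\}$. Let $Z_0\subset U$ be the union, over all these points $x$, of the images of the two curves through $x$ with local equations $a=0$ and $a=\pi$.

For each $i$ choose one more curve $C_i\subset U'$ whose closure passes through a smooth point $y_i\in D_i$ of $D$, and fix a place of $C_i$ centred at $y_i$. We take the $C_i$ distinct, not contained in $\nu^{-1}(Z_0)$, and such that $\nu$ is an isomorphism at their generic points. Give $Z=Z_0\cup\bigcup\nu(C_i)$ the reduced structure.

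The functions on $Z$ that vanish on all components other than the affine curve $\nu(C_i)$ contain a non-zero ideal of the coordinate ring of its normalisation. By Riemann--Roch, they realise every sufficiently large pole order at the chosen place. So there is a $z\in\cO(Z)$ that vanishes on $Z_0$ and has a pole of order prime to $p$ at each of the chosen places. By \ref{it:b} the Artin--Schreier class of $z$ extends to $U$. Its pull back
\[
\chi\in\rH^1_\et(U',\bF_p)
\]
is trivial on all the curves $a=0$ and $a=\pi$, and is ramified at the chosen place of each $C_i$.

\smallskip

\textit{Step 2: local equations.} Let $r_i\ge0$ be the least pole order along $D_i$ of a function that represents $\chi$ in $k(X)/\wp\,k(X)$, and put $R=\sum r_iD_i$. We claim that near each $x\in D$ the class $\chi$ is represented by a section $f$ of $\cO_X(R)$.

Locally $U'$ is affine, so $\chi$ is represented by some $f$ with poles only along $D$. Let $\pi_1$ be a local equation of a component $D_1$ through $x$. Let $\pi_2$ be a local equation of the other component through $x$, or $\pi_2=1$ if there is none. Let $m_1,m_2\ge0$ be the corresponding pole orders of $f$. If $m_1>r_1$, then $p\mid m_1$, and $(\pi_1^{m_1}f)|_{D_1}$ is a $p$-th power $\bar w^p$ in $k(D_1)$. The pole order of $\bar w$ at $x$ is at most $m_2/p$, so $\bar w$ lifts to some $w\in\pi_2^{-\lfloor m_2/p\rfloor}\cO_{X,x}$. Subtracting $\wp(w/\pi_1^{m_1/p})$ from $f$ lowers $m_1$ and does not increase $m_2$. The claim follows by repeating this.

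If $r_i$ were $0$, then $\chi$ would be represented near $y_i$ by a regular function, and would be unramified at the chosen place of $C_i$. Hence $r_i>0$ for all $i$.

\smallskip

\textit{Step 3: $R\cdot D_i>0$ for all $i$.} Put $r=r_i$. Two local representatives as in Step~2 differ by $\wp(g)$, where $g$ has a pole of order at most $r/p$ along $D_i$. At a point $x\in S_i$ write $f=u/\pi^r$ with $u\in k[[\pi,a]]$. By Step~1,
\begin{equation}\label{eq:trivial}
u(\pi,0)/\pi^r\quad\text{and}\quad u(\pi,\pi)/\pi^r\quad\text{lie in } \wp\,k((\pi)).
\end{equation}
No element of $\wp\,k((\pi))$ has a pole of order prime to $p$.

Suppose first that $p\nmid r$. Then $\wp(g)$ has pole order less than $r$. So the local representatives $f$ glue to a non-zero section of $\cO_X(R)|_{D_i}$. By \eqref{eq:trivial} we have $u(0,0)=0$, so this section vanishes on $S_i$. Thus $R\cdot D_i>0$.

Suppose now that $p\mid r$. We have $d\wp(g)=-dg$, whose logarithmic pole order along $D_i$ is less than $r$. So the forms $df$ glue to a section $\omega$ of $\Omega^1_X(\log D)(R)|_{D_i}$, given near $x$ by $du/\pi^r$. By minimality of $r$ the function $u|_{D_i}$ is not a $p$-th power, and therefore $\omega\ne0$. The difference of the two series in \eqref{eq:trivial} is
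\[
\frac{\partial u}{\partial a}(0,0)\cdot\pi^{1-r}+(\text{terms of higher order}),
\]
and $r-1$ is positive and prime to $p$. Hence $\frac{\partial u}{\partial a}(0,0)=0$. Since $du=\frac{\partial u}{\partial a}\,da+\pi\frac{\partial u}{\partial\pi}\,d\log\pi$, the section $\omega$ vanishes at $x$. So $\Omega^1_X(\log D)|_{D_i}$ has an invertible subsheaf of degree $\#S_i-R\cdot D_i$. By the choice of $S_i$ we get $R\cdot D_i>0$.

\smallskip

\textit{Step 4: conclusion.} The Cartier divisor $R$ has support $D$, and $\cO_X(R)|_R$ is ample by Step~3. Let $\cF$ be a coherent sheaf on $U'$, and extend it to a coherent sheaf $\bar\cF$ on $X$ without local sections supported on $D$. By Serre vanishing on $R$, the maps
\[
\rH^i\big(X,\bar\cF((n-1)R)\big)\to\rH^i\big(X,\bar\cF(nR)\big)
\]
are surjective for $i\ge1$ and $n\gg0$. Their colimit $\rH^i(U',\cF)$ is therefore finite dimensional.
\end{proof}

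\begin{rmk}
By Proposition~\ref{prop:surfaces}, Theorem~\ref{thm:main} holds for surfaces over $\overline{\bF}_p$. In particular the surface of Example~\ref{ex:fpbar} has a constructible $\bF_p$-sheaf with non-zero $\rH^2$, although it satisfies \eqref{eq:Al} for all $\ell\neq p$. For varieties of dimension at least $3$ over $\overline{\bF}_p$ our criterion requires the base change to $\overline{\bF_p(t)}$. We do not know whether this can be avoided.
\end{rmk}

\end{document}
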